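\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jr}{\langle r\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption*}{Assumptions on the memory kernel}
\numberwithin{equation}{section}

\title[Global solvability of the JMGT equation with memory]{The range of small-data global solvability for the Jordan--Moore--Gibson--Thompson equation in hereditary fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Jordan--Moore--Gibson--Thompson equation with memory and quadratic gradient nonlinearity is globally solvable in $\R^n$ for all small Sobolev data. For the physical sign of the nonlinearity, this happens exactly in the subcritical case with $n\ge1$ and in the critical case with $n\ge3$. In all other cases, there are arbitrarily small smooth data whose solutions blow up in finite time. In the critical three-dimensional case, solutions are global but admit no uniform bound in the norm of the data.
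\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem in $\R^n$ for the Jordan--Moore--Gibson--Thompson (JMGT) equation with memory,
\begin{equation}\label{JMGT}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+\int_0^t g(s)\Delta\psi(t-s)\dd s=\left(k\psi_t^2+|\nabla\psi|^2\right)_t,
\end{equation}
which describes ultrasound in fluids with thermal and molecular relaxation. Nikoli\'c and Said-Houari~\cite{NS} proved that data for which
\[
\|\nabla\psi(0)\|_{H^{m-1}}+\|\psi_t(0)\|_{H^m}+\|\psi_{tt}(0)\|_{H^{m-1}}
\]
is small give rise to global, uniformly bounded solutions, provided that $b>\tau c^2$, $n\ge3$, and $m>n/2+1$ is an integer.

We keep their kernels and their norm, allow every real $m>n/2+1$, and treat all dimensions and all $\tau,b,c>0$. The outcome is the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
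 & $n=1,2$ & $n=3$ & $n\ge4$\\ \hline
$b>\tau c^2$ & global, bounded & global, bounded & global, bounded\\
$b=\tau c^2$ & blow-up & global, no uniform bound & global, bounded\\
$b<\tau c^2$ & blow-up & blow-up & blow-up
\end{tabular}
\end{center}
Global existence and the bounds hold for all $k\in\R$, with no $L^1$ or other low-frequency hypothesis. Blow-up means that some arbitrarily small data in $C_c^\infty$ have a finite lifespan. It is proved for $k\ge0$, which includes the physical range. The failure of a uniform bound is proved for all $k\neq-1/c^2$. We do not decide whether blow-up occurs for $k<0$, and we do not claim that the condition $m>n/2+1$ is optimal.

Section~\ref{Sec:Model} describes the model and compares our results with earlier ones. Section~\ref{Sec:Aux} fixes the notation. The linearization is studied in Section~\ref{Sec:Lin} and the local theory in Section~\ref{Sec:Local}. Global solvability is proved in Sections~\ref{Sec:Sub} and~\ref{Sec:Crit} (Theorems~\ref{Thm:Sub} and~\ref{Thm:Crit}). Section~\ref{Sec:Blow} contains the negative results (Theorems~\ref{Thm:Blow} and~\ref{Thm:Unstable}).

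\section{Modeling and previous work}\label{Sec:Model}
In \eqref{JMGT}, $\psi$ is the acoustic velocity potential, $\tau$ the thermal relaxation time, $c$ the speed of sound, and $b-\tau c^2$ the sound diffusivity. The coefficient $k$ comes from the equation of state and is positive in ordinary fluids. The convolution, called memory of type I, accounts for molecular relaxation. See \cite{Jordan,NS} for the derivation and \cite{Kal} for a recent survey. The cases $b>\tau c^2$, $b=\tau c^2$, and $b<\tau c^2$ are called subcritical, critical (or inviscid), and supercritical.

Without memory, subcritical global existence in $\R^3$ is due to Racke and Said-Houari~\cite{RS}, with refinements in \cite{S1,S2}. Chen and Takeda~\cite{CT} treat all $n\ge1$ for data that are also small in $L^1$. In the critical case without memory, Chen, Liu, Palmieri, and Qin~\cite{CLPQ} prove blow-up for $n\le3$. Large-data blow-up for a Westervelt-type model on bounded domains is shown in~\cite{NW}.

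The linear equation with memory was studied in \cite{LW} in the subcritical case and in \cite{DLP} in the critical case. Bounadja and Said-Houari~\cite{BS} obtained its decay rates in $\R^n$ and showed that they involve a loss of regularity in the critical case. The nonlinear subcritical problem is treated in \cite{NS0,NS}.

The closest result in the critical case is due to Nikoli\'c and Said-Houari~\cite{NS2}. They prove global existence and decay for $n\ge3$, for data that are small in $L^1$ and in a Sobolev norm corresponding to $m\ge[3n/2]+7$. Theorem~\ref{Thm:Crit} removes the $L^1$ hypothesis from the existence statement and lowers the regularity to $m>n/2+1$. In three dimensions, $m\ge11$ becomes $m>5/2$. Theorem~\ref{Thm:Blow} shows that the restriction $n\geq 3$ is then necessary.

We use the kernels of \cite{NS}, with the continuity condition on $g'$ understood as local absolute continuity; cf.~\cite{DLP}.
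\begin{assumption*}\leavevmode
\begin{enumerate}
\item[(G1)] $g\in W^{1,1}(0,\infty)$, and $g'$ is locally absolutely continuous on $(0,\infty)$.
\item[(G2)] $g\ge0$ and $0<\int_0^\infty g\dd s<c^2$.
\item[(G3)] $g'\le-\zeta g$ for some $\zeta>0$.
\item[(G4)] $g''\ge0$ almost everywhere.
\end{enumerate}
\end{assumption*}

\section{Auxiliary theoretical results}\label{Sec:Aux}
Extend $\psi$ by zero to negative times and let $\eta(t,s)=\psi(t)-\psi(t-s)$ be the history variable of Dafermos~\cite{Daf}. Put $v=\psi_t$, $w=\psi_{tt}$, and $\Psi=(\psi,v,w,\eta)$. Real initial data $(\psi_0,\psi_1,\psi_2)$ correspond to $\Psi_0=(\psi_0,\psi_1,\psi_2,\psi_0)$, and $\Psi_0$ always has this form. As in \cite{NS}, the space $\cH^\sigma$ is defined by
\[
\|\Psi\|_{\cH^\sigma}^2=\|\nabla\psi\|_{H^\sigma}^2+\|v\|_{H^{\sigma+1}}^2+\|w\|_{H^\sigma}^2+\int_0^\infty(-g'(s))\|\nabla\eta(s)\|_{H^\sigma}^2\dd s .
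\]
Additive constants in $\psi_0$ do not affect the equation and are ignored. Throughout,
\[
m>n/2+1\ \text{ is real},\qquad \sigma=m-1>n/2 .
\]

\subsection{Rescaling}
Write $\psi(t,x)=b\,\psi^\sharp(t/\tau,x/\sqrt{b\tau})$, $g^\sharp(s)=\tau^2g(\tau s)/b$, and $k^\sharp=kb/\tau$. After dropping the superscripts, \eqref{JMGT} becomes
\begin{equation}\label{Eq}
\mathcal L\psi:=\psi_{ttt}+\psi_{tt}-\Delta\psi_t-\gamma\Delta\psi+g*\Delta\psi=F,
\end{equation}
where $*$ denotes convolution in time over $[0,t]$ and
\[
\gamma=\tau c^2/b,\qquad Q(\psi)=k\psi_t^2+|\nabla\psi|^2,\qquad F=Q(\psi)_t=2kvw+2\nabla\psi\cdot\nabla v .
\]
The theorems are stated for \eqref{JMGT}; everything else refers to \eqref{Eq}. The subcritical and critical cases are $\gamma<1$ and $\gamma=1$. In the critical case, the value $k=-1/c^2$ becomes $k=-1$. We set
\[
G(t)=\int_t^\infty g\dd s,\qquad \ell=G(0)>0,\qquad\kappa=\gamma-\ell>0,\qquad R=\int_0^\infty g\eta\dd s=G\psi_0+G*v .
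\]
Both $g$ and $G$ decay exponentially, and
\begin{equation}\label{EqR}
\mathcal L\psi=w_t+w-\Delta(\kappa\psi+v+R).
\end{equation}

\subsection{Notation}
The letters $C$ and $\nu$ denote large and small positive constants, independent of time and frequency, which may change from line to line. We use $\lesssim$ and $\simeq$ accordingly. We write $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, $r=|\xi|$, and $\jr=(1+r^2)^{1/2}$. For $N\in2^{\mathbb Z}$, $P_N$ is the Littlewood--Paley projection to $N/2\le r\le2N$. Finally,
\[
\Lambda(t)=\log(2+t)\ \text{ if } n=3,\qquad\Lambda(t)=1\ \text{ if }n\ge4 .
\]

\subsection{Helpful inequalities}
The next two lemmas are standard.
\begin{lemma}\label{Lem:Prod}
For $\sigma'>0$,
\[
\|fh\|_{H^{\sigma'}}\lesssim\|f\|_{L^\infty}\|h\|_{H^{\sigma'}}+\|h\|_{B^{-1}_{\infty,\infty}}\|\nabla f\|_{H^{\sigma'}} .
\]
\end{lemma}
\begin{proof}
Use Bony's inhomogeneous decomposition \cite[Chapter 2]{BCD}. The paraproduct $T_fh$ and the remainder are bounded by the first term. The paraproduct $T_hf=\sum_{j\ge1}S_{j-1}h\,\Delta_jf$ is bounded by the second, because $\|S_{j-1}h\|_{L^\infty}\lesssim2^j\|h\|_{B^{-1}_{\infty,\infty}}$.
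\end{proof}

\begin{lemma}\label{Lem:Str}
Let $n\ge3$ and fix $c_0>0$. Let $u$ have spatial Fourier support in $N/2\le r\le2N$ and solve $u_{tt}-c_0^2\Delta u=f$ on $I=[t_0,t_1]$. Then
\[
\|\partial u\|_{L^1(I;L^\infty)}\lesssim|I|^{1/2}N^{\frac{n-1}2}\Lambda(N|I|)^{1/2}\left(\|\partial u(t_0)\|_{L^2}+\|f\|_{L^1(I;L^2)}\right).
\]
\end{lemma}
\begin{proof}
The half-wave propagators localized at frequency $N$ map $L^1$ to $L^\infty$ with norm at most $CN^n(1+N|t|)^{-(n-1)/2}$; see \cite[Chapter 8]{BCD}. The integral of this bound over $|t|\le|I|$ is at most $CN^{n-1}\Lambda(N|I|)$. The $TT^*$ argument, Young's inequality, and Duhamel's formula give the corresponding $L^2(I;L^\infty)$ estimate (for $n=3$, cf.~\cite{JMR}). Now apply the Cauchy--Schwarz inequality in time.
\end{proof}

\section{The linearization}\label{Sec:Lin}
For each $\xi\neq0$, the Fourier transform of $\mathcal L\psi=f$ is a uniquely solvable linear Volterra equation. Duhamel's principle holds: the contribution of $f$ to $\Psi(t)$ is the integral over $s\in[0,t]$ of the homogeneous solution with data $(0,0,f(s))$, evaluated at time $t-s$. Put
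\[
|\hat\eta|_*^2=\int_0^\infty(-g')|\hat\eta|^2\dd s,\qquad
|\hat\Psi|^2=r^2|\hat\psi|^2+\jr^2|\hat v|^2+|\hat w|^2+r^2|\hat\eta|_*^2,\qquad\omega=\frac{r^2}{\jr^4}.
\]
The following proposition uses the energy of \cite{DLP} and the Fourier method of \cite{BS}, to which the decay in (b) is due. We include a proof because the exact form of the source term in (c) matters later.

\begin{proposition}\label{Prop:Lin}
Let $\mathcal L\psi=f$.
\begin{enumerate}
\item[(a)] If $f=0$, then $|\hat\Psi(t)|\lesssim e^{Ct}|\hat\Psi_0|$.
\item[(b)] If $f=0$ and $\gamma=1$, then $|\hat\Psi(t)|\lesssim e^{-\nu\omega t}|\hat\Psi_0|$.
\item[(c)] If $\gamma<1$, there is a functional $L\simeq|\hat\Psi|^2$ such that
\[
L'+\nu\left(r^2|\hat v|^2+|\hat w|^2+r^2|\hat\eta|_*^2\right)\le\operatorname{Re}\big(\hat f\,\overline{\hat v}\big)+C|\hat f|^2 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We drop the hats. Treating real and imaginary parts separately, we may assume that all quantities are real. With $u=\psi+v$ and $z=v+w$, \eqref{EqR} gives
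\[
u'=z,\qquad v'=z-v,\qquad z'=f-r^2\left(\kappa u+(1-\kappa)v+R\right).
\]
By (G3), $R^2+(\int g'\eta)^2+\int g\eta^2\lesssim|\eta|_*^2$.

For $h\in W^{1,1}(0,\infty)$, differentiating $\int h\eta^2=\psi^2\int h-2\psi\,(h*\psi)+h*\psi^2$ gives $(\int h\eta^2)'=2v\int h\eta+\int h'\eta^2$. We apply this to $h=g$, and to the nonincreasing functions $h=-g'(\cdot+\epsilon)$ with $\epsilon\downarrow0$. We also differentiate $R=\ell\psi-g*\psi$. The results are
\[
\Big(\int g\eta^2\Big)'=2vR-|\eta|_*^2,\qquad\big(|\eta|_*^2\big)'\le-2v\int g'\eta,\qquad R'=\ell v+\int g'\eta .
\]
Therefore the energy
\[
E=\frac12z^2+\frac{r^2}2\Big(\kappa u^2+(1-\gamma)v^2+\int g\,(\eta+v)^2\dd s+|\eta|_*^2\Big)
\]
satisfies
\begin{equation}\label{dE}
E'\le fz-(1-\gamma)r^2v^2-\tfrac12r^2|\eta|_*^2 .
\end{equation}
The bracket in $E$ equals $v^2+2v(\kappa\psi+R)+\kappa\psi^2+\int g\eta^2+|\eta|_*^2$. For large $C$, the functional $E+v^2+Cr^2(\psi^2+|\eta|_*^2)$ is thus equivalent to $|\hat\Psi|^2$. When $f=0$, its derivative is at most a constant times $|\hat\Psi|^2$. This proves (a).

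Now let $\gamma\le1$. Since $\ell v^2\le2\int g(\eta+v)^2+2\int g\eta^2$, we have
\[
E\simeq z^2+r^2(u^2+v^2+|\eta|_*^2),\qquad E+v^2\simeq E+w^2\simeq|\hat\Psi|^2 .
\]
Put $J=(u-2v)z$. The equations and Young's inequality yield
\begin{align*}
J'&\le-\tfrac12z^2-\tfrac\kappa2r^2u^2+C\jr^2v^2+Cr^2|\eta|_*^2+|u-2v||f|,\\
(-vR)'&\le-\tfrac\ell2v^2+C|z||\eta|_*+C|\eta|_*^2 .
\end{align*}

For (b), let $H=J-C_1\jr^2vR$ with $C_1$ large. Then $H'\le-\nu E+C\jr^4|\eta|_*^2$ and $\omega|H|\lesssim E$. For small $\epsilon$, we have $E+\epsilon\omega H\simeq E$, and \eqref{dE} gives $(E+\epsilon\omega H)'\le-\nu\omega E$. Hence $E(t)\lesssim e^{-\nu\omega t}E(0)$. The bound for $v$ follows from $v'+v=z$.

For (c), put $\omega_1=r^2/\jr^2$ and $D=r^2(v^2+|\eta|_*^2)+\omega_1(z^2+r^2u^2)$. Then $\omega_1|J|\lesssim E$ and $\omega_1|u-2v|\lesssim D^{1/2}$. For small $\epsilon$,
\[
(E+\epsilon\omega_1J)'+\nu D\le fv+fw+Cf^2 .
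\]
If $r\ge1$, then $w^2\lesssim D$ and we take $L=E+\epsilon\omega_1J$. If $r<1$, then \eqref{EqR} gives $(w^2)'+w^2\le C(D+f^2)$, and we add a small multiple of $w^2$ to this functional. In both cases $fw$ is absorbed by Young's inequality.
\end{proof}

Next we remove the memory from the principal part by MacCamy's resolvent argument~\cite{Mac}. Let $\rho$ solve
\[
\rho'+\gamma\rho=g*\rho,\qquad\rho(0)=1 .
\]
Equivalently, $\rho=e^{-\gamma t}+(e^{-\gamma t}*g)*\rho$. The kernel here is nonnegative, decays exponentially, and has mass $\ell/\gamma<1$. The Neumann series therefore gives $0<\rho\lesssim e^{-\nu t}$. From $\rho''=-\gamma\rho'+g+g*\rho'$ and its derivative, we obtain
\begin{equation}\label{rho}
\rho(t)+|\rho'(t)|+|\rho''(t)|+\int_t^\infty|\rho'''|\dd s\lesssim e^{-\nu t}.
\end{equation}
Set $\alpha=-\rho-\rho'=(\gamma-1)\rho-g*\rho$. The equation $\mathcal L\psi=f$ reads
\[
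(\partial_t+\gamma-g*)\,\Box\psi=(\gamma-1)w-g*w+f .
\]
Solving for $\Box\psi$ and integrating $\alpha*w$ by parts gives
\begin{equation}\label{Wave}
\Box\psi=(\gamma-1)v+\alpha'*v+\rho*f+\rho\,(\psi_2-\Delta\psi_0)-\alpha\psi_1 .
\end{equation}
The term $\rho\Delta\psi_0$ is rough but decays exponentially. To separate it, we define
\[
\tilde\psi=\psi-\rho(t)\psi_0,\qquad\Upsilon=(w,\nabla v,\Delta\tilde\psi).
\]

\begin{lemma}\label{Lem:Ref}
Let $\gamma=1$ and $\mathcal L\psi=0$. Put $p=w-\kappa\Delta\psi$ and $q=w-\Delta\tilde\psi$. Then
\begin{align}
|\hat p|&\lesssim e^{-t}|\hat\psi_2|+\big(re^{-\nu t}+r^2e^{-\nu r^2t}\big)|\hat\Psi_0|\qquad(r\le2),\label{p}\\
|\hat q|+|\hat q_t|&\lesssim\big(e^{-\nu t}+\jr^{-1}e^{-\nu\omega t}\big)|\hat\Psi_0|,\label{q}\\
|\hat\Upsilon|&\lesssim\big(e^{-\nu t}+r\jr^{-1}e^{-\nu\omega t}\big)|\hat\Psi_0|.\label{Ups}
\end{align}
In particular, for $\sigma'\in\R$ and $0\le\theta\le1/2$,
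\begin{equation}\label{Decay}
\|\Upsilon(t)\|_{H^{\sigma'-2\theta}}\lesssim(1+t)^{-\theta}\|\Psi_0\|_{\cH^{\sigma'}} .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{EqR} and \eqref{Wave},
\begin{gather*}
p_t+p=\Delta\big((1-\kappa)v+G\psi_0+G*v\big),\qquad q=\rho\psi_2-\alpha\psi_1+\alpha'*v,\\
q_t=\rho'\psi_2-\alpha'\psi_1+\alpha'(0)v+\alpha''*v .
\end{gather*}
Proposition~\ref{Prop:Lin}(b) gives $|\hat v|\lesssim\jr^{-1}e^{-\nu\omega t}|\hat\Psi_0|$. Together with \eqref{rho}, this proves \eqref{p} and \eqref{q}. For \eqref{Ups}, combine Proposition~\ref{Prop:Lin}(b) with $w=p+\kappa\Delta\psi$ if $r\le1$, and with $\Delta\tilde\psi=w-q$ if $r\ge1$. Finally, \eqref{Decay} follows from $re^{-\nu r^2t}\lesssim(1+t)^{-1/2}$ for $r\le1$ and $r^{-2\theta}e^{-\nu t/r^2}\lesssim(1+t)^{-\theta}$ for $r\ge1$.
\end{proof}

\section{Short-time existence and finite speed of propagation}\label{Sec:Local}
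\begin{proposition}\label{Prop:Local}
Let $n\ge1$, $\gamma>0$, and $\Psi_0\in\cH^\sigma$. Then \eqref{Eq} has a unique maximal mild solution $\Psi\in C([0,T^*);\cH^\sigma)$, which depends continuously on the data. If $T^*<\infty$, then
\begin{equation}\label{Criterion}
\int_0^{T^*}\|(\nabla\psi,v,\nabla v,w)\|_{L^\infty}\dd t=\infty .
\end{equation}
If $\Psi_0\in\cH^{\sigma'}$ with $\sigma'>\sigma$, then $\Psi\in C([0,T^*);\cH^{\sigma'})$.
\end{proposition}
\begin{proof}
Since $H^\sigma$ is an algebra, $F$ is a bounded quadratic map from $\cH^\sigma$ to $H^\sigma$. By Proposition~\ref{Prop:Lin}(a), the contraction principle applies to Duhamel's formula, as in \cite[Theorem 5.1]{NS}. It gives existence, uniqueness, continuous dependence, and continuation as long as the norm stays bounded. The remaining claims follow from Gronwall's inequality and the tame estimate $\|F\|_{H^{\sigma'}}\lesssim\|(\nabla\psi,v,\nabla v,w)\|_{L^\infty}\|\Psi\|_{\cH^{\sigma'}}$ for $\sigma'\ge\sigma$.
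\end{proof}

We call a solution \emph{regular} if $\partial_t^j\partial_x^\mu\psi$ is continuous for all $j\le3$ and all $\mu$. No decay in $x$ is required. Data that belong to every $\cH^{\sigma'}$ give regular solutions.

Let $\psi$ and $\bar\psi$ be regular solutions, and let $\phi=\psi-\bar\psi$ have data $(\phi_0,\phi_1,\phi_2)$. Put
\[
\beta=(\beta_0,\dots,\beta_n)=2(k\bar\psi_t,\nabla\bar\psi),\qquad S=Q(\psi)-Q(\bar\psi)=\beta\cdot\partial\phi+Q(\phi).
\]
Formula \eqref{Wave} with $f=S_t$ gives, at each $x$,
\begin{equation}\label{Diff}
\Box\phi=(\gamma-1)\phi_t+\alpha'*\phi_t+S+\rho'*S+\rho\,\big(\phi_2-\Delta\phi_0-S(0)\big)-\alpha\phi_1 .
\end{equation}

\begin{lemma}\label{Lem:FS}
Two regular solutions with the same data on $|x-x_0|\le t_0$ coincide on $|x-x_0|\le t_0-t$ for as long as both exist.
\end{lemma}
\begin{proof}
In the cone, the data terms in \eqref{Diff} vanish and $|S|\lesssim|\partial\phi|$ on compact time intervals. The sections of the cone shrink with time. The local energy $e(t)=\int_{|x-x_0|\le t_0-t}|\partial\phi|^2\dd x$ therefore satisfies $e(0)=0$ and $e'(t)\le C\sup_{s\le t}e(s)$. Hence $e=0$.
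\end{proof}

\section{Global solvability in the subcritical case}\label{Sec:Sub}
In \cite{NS}, the term $(F,v)_{L^2}$ is estimated through $\dot H^1\subset L^{2n/(n-2)}$, which requires $n\ge3$. We show instead that it is a time derivative up to harmless terms. The tool is an exponential multiplier, reminiscent of the Cole--Hopf transformation.

\begin{lemma}\label{Lem:Mult}
Let $h(v)=\frac\kappa2(e^{2v/\kappa}-1)-v$, and define $P$ by $P(0)=0$ and $P'(v)=2kv(v+h(v))-h(v)$. Every solution with data in all spaces $\cH^{\sigma'}$ satisfies
\[
(F,v)_{L^2}=\frac{\mathrm d}{\mathrm dt}\int\big(P(v)-h(v)w\big)\dd x+\int h'(v)\big(w^2-\nabla v\cdot\nabla(v+R)\big)\dd x .
\]
\end{lemma}
\begin{proof}
Testing the equation, in the form \eqref{EqR}, with $h(v)$ gives
\[
(F,h(v))_{L^2}=\frac{\mathrm d}{\mathrm dt}\int hw+\int hw+\kappa\int h'\,\nabla\psi\cdot\nabla v-\int h'\big(w^2-\nabla v\cdot\nabla(v+R)\big).
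\]
Since $2(v+h)=\kappa h'$, the definition of $F$ gives
\[
(F,v+h(v))_{L^2}=\int2kv(v+h)w+\kappa\int h'\,\nabla\psi\cdot\nabla v .
\]
Subtract the first identity from the second and use $w=v_t$.
\end{proof}

\begin{theorem}\label{Thm:Sub}
Let $b>\tau c^2$, $n\ge1$, $k\in\R$, and $m>n/2+1$. There is $\delta>0$ such that, if $\|\Psi_0\|_{\cH^{m-1}}\le\delta$, then \eqref{JMGT} has a unique global solution $\Psi\in C([0,\infty);\cH^{m-1})$, and
\[
\sup_{t\ge0}\|\Psi(t)\|_{\cH^{m-1}}^2+\int_0^\infty\|(\nabla\psi_t,\psi_{tt})\|_{H^{m-1}}^2\dd t\lesssim\|\Psi_0\|_{\cH^{m-1}}^2 .
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{Prop:Local} and density, we may assume that the data lie in every $\cH^{\sigma'}$. Put $X=\|\Psi\|_{\cH^\sigma}$ and, with $L$ from Proposition~\ref{Prop:Lin}(c),
\[
\mathcal E=\int\jr^{2\sigma}L\dd\xi\simeq X^2,\qquad\mathcal D=\int\jr^{2\sigma}\big(r^2|\hat v|^2+|\hat w|^2+r^2|\hat\eta|_*^2\big)\dd\xi .
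\]
Because $\jr^{2\sigma}-1\lesssim r\jr^{2\sigma}$, that proposition yields
\[
\mathcal E'+\nu\mathcal D\le(F,v)_{L^2}+C\|F\|_{H^\sigma}\|\nabla v\|_{H^\sigma}+C\|F\|_{H^\sigma}^2 .
\]
The algebra property gives $\|F\|_{H^\sigma}\lesssim X\mathcal D^{1/2}$.

Suppose that $X\le1$. Then $\|v\|_{L^\infty}\lesssim X$, and $|h'(v)|\lesssim|v|$, $|h(v)|\lesssim v^2$, $|P(v)|\lesssim|v|^3$. Also $\|\nabla R\|_{L^2}^2\lesssim\mathcal D$. By Lemma~\ref{Lem:Mult}, the functional $\mathcal C=\int(P(v)-h(v)w)\dd x$ satisfies $|\mathcal C|\lesssim X^3$ and
\[
(\mathcal E-\mathcal C)'+(\nu-CX)\mathcal D\le0 .
\]
As long as $X$ stays below a fixed small constant, it follows that $X(t)^2+\int_0^t\mathcal D\dd s\lesssim X(0)^2$. For small $\delta$, a continuity argument extends this bound to $[0,T^*)$. Then $T^*=\infty$ by \eqref{Criterion}.
\end{proof}

\section{Global solvability in the critical case}\label{Sec:Crit}
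Let $\gamma=1$ and $n\ge3$. A wave of frequency $N\gg1$ now survives for a time of order $N^2$, and the dissipation cannot absorb the nonlinearity. We use dispersion to control the time integral of
\[
A(t)=\|v\|_{L^\infty}+\|\nabla\tilde\psi\|_{L^\infty}+\|w\|_{B^{-1}_{\infty,\infty}} .
\]

\begin{proposition}\label{Prop:Disp}
Let $\mathcal L\psi=0$ and $\sigma_0>n/2$. Then
\begin{equation}\label{Disp}
\int_0^TA\dd t\lesssim\Lambda(T)\|\Psi_0\|_{\cH^{\sigma_0}}\qquad\text{for all }T>0 .
\end{equation}
If $n=3$ and $\psi_0=\psi_1=0$, then also
\begin{equation}\label{Disp2}
\int_0^\infty A\dd t\lesssim\|\psi_2\|_{H^{\sigma_0}}+\|\psi_2\|_{L^{3/2}} .
\end{equation}
\end{proposition}
\begin{proof}
Put $d_N=\|P_N\Psi_0\|_{\cH^0}$. We have $A\lesssim\sum_NA_N$, where
\[
A_N=\|P_Nv\|_{L^\infty}+\|P_N\nabla\tilde\psi\|_{L^\infty}+(1+N)^{-1}\|P_Nw\|_{L^\infty}.
\]

\emph{Frequencies $N\le1$.} We use $\psi_{tt}-\kappa\Delta\psi=p$ on the intervals $I_j=[jN^{-2},(j+1)N^{-2}]\cap[0,T]$, $j\ge0$. Proposition~\ref{Prop:Lin}(b) and \eqref{p} give
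\[
\|\partial P_N\psi(jN^{-2})\|_{L^2}+\|P_Np\|_{L^1(I_j;L^2)}\lesssim e^{-\nu j}d_N .
\]
By Bernstein's inequality,
\[
A_N\lesssim\|\partial P_N\psi\|_{L^\infty}+N^{n/2}\big(\|P_Np\|_{L^2}+e^{-\nu t}d_N\big).
\]
We apply Lemma~\ref{Lem:Str} on each $I_j$ and sum over $j$ to get
\begin{equation}\label{Low}
\int_0^TA_N\dd t\lesssim\Big(\min\{NT^{1/2},1\}\,N^{\frac{n-3}2}\Lambda\big(\min\{T,N^{-1}\}\big)^{1/2}+N^{n/2}\Big)d_N .
\end{equation}
Now $\sum_{N\le1}\min\{N^2T,1\}N^{n-3}\lesssim\Lambda(T)$. By the Cauchy--Schwarz inequality, the sum of \eqref{Low} over $N\le1$ is at most $C\Lambda(T)\|\Psi_0\|_{\cH^0}$. In the setting of \eqref{Disp2}, we have $d_N\lesssim N^{1/2}\|\psi_2\|_{L^{3/2}}$. The sum is then at most $C\|\psi_2\|_{L^{3/2}}$, uniformly in $T$.

\emph{Frequencies $N>1$.} The function $\tilde v=\tilde\psi_t=v-\rho'\psi_0$ solves $\Box\tilde v=q_t-\rho'''\psi_0$. On $I_j=[jN,(j+1)N]$, Proposition~\ref{Prop:Lin}(b), \eqref{rho}, and \eqref{q} give
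\[
\|\partial P_N\tilde v(jN)\|_{L^2}+\|\Box P_N\tilde v\|_{L^1(I_j;L^2)}\lesssim e^{-\nu j/N}d_N .
\]
Since $\sum_je^{-\nu j/N}\lesssim N$, Lemma~\ref{Lem:Str} yields
\[
\|\partial P_N\tilde v\|_{L^1(0,\infty;L^\infty)}\lesssim N^{1+n/2}\Lambda(N^2)^{1/2}d_N .
\]
From $v=\tilde v+\rho'\psi_0$, $w=\tilde v_t+\rho''\psi_0$, and $\Delta\tilde\psi=w-q$, we obtain
\[
A_N\lesssim N^{-1}\|\partial P_N\tilde v\|_{L^\infty}+N^{n/2-1}\big(\|P_Nq\|_{L^2}+e^{-\nu t}d_N\big).
\]
By \eqref{q}, $\|P_Nq\|_{L^1(0,\infty;L^2)}\lesssim Nd_N$. Hence $\int_0^\infty A_N\dd t\lesssim N^{n/2}\Lambda(N^2)^{1/2}d_N$. The sum over $N>1$ is at most $C\|\Psi_0\|_{\cH^{\sigma_0}}$, because $\sigma_0>n/2$.
\end{proof}

\begin{theorem}\label{Thm:Crit}
Let $b=\tau c^2$, $n\ge3$, $k\in\R$, and $m>n/2+1$. Fix $m'<m$. There is $\delta>0$ such that, if $\varepsilon:=\|\Psi_0\|_{\cH^{m-1}}\le\delta$, then \eqref{JMGT} has a unique global solution $\Psi\in C([0,\infty);\cH^{m-1})$. For all $t\ge0$,
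\[
\|\Psi(t)\|_{\cH^{m'-1}}\lesssim\varepsilon,\qquad
\|\Psi(t)\|_{\cH^{m-1}}\lesssim\begin{cases}\varepsilon(1+t)^{C\varepsilon},&n=3,\\ \varepsilon,&n\ge4.\end{cases}
\]
\end{theorem}
\begin{proof}
Choose $\theta\in(0,1/2]$ so that $\sigma_0=\sigma-2\theta>\max\{n/2,m'-1\}$. Write
\[
F=2kvw+2\nabla\tilde\psi\cdot\nabla v+2\rho\nabla\psi_0\cdot\nabla v .
\]
We apply Lemma~\ref{Lem:Prod} to the first two terms, noting that $\|\nabla v\|_{B^{-1}_{\infty,\infty}}\lesssim\|v\|_{L^\infty}$. For the third we use the algebra property. With $B=A+\varepsilon e^{-\nu t}$, we find
\begin{equation}\label{Fest}
\|F\|_{H^{\sigma'}}\lesssim B\,\|\Upsilon\|_{H^{\sigma'}},\qquad\sigma'\in\{\sigma_0,\sigma\}.
\end{equation}

Let $T<T^*$ be such that
\begin{equation}\label{Boot}
\int_0^T\|F\|_{H^{\sigma_0}}\dd t\le\varepsilon .
\end{equation}
By \eqref{Disp} and Duhamel's principle, $\int_0^tB\dd s\lesssim\varepsilon\Lambda(t)$ for $t\le T$. Put $M(t)=\varepsilon+\int_0^t\|F\|_{H^\sigma}\dd s$. Proposition~\ref{Prop:Lin}(b) and \eqref{Decay} give $\|\Psi\|_{\cH^\sigma}+\|\Upsilon\|_{H^\sigma}\lesssim M$. By \eqref{Fest}, $M'\lesssim BM$. Thus
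\begin{equation}\label{Top}
\|\Psi(t)\|_{\cH^\sigma}\lesssim M(t)\le\varepsilon e^{C\varepsilon\Lambda(t)} .
\end{equation}

Next let $Z(t)=(1+t)^\theta\|\Upsilon(t)\|_{H^{\sigma_0}}$. In Duhamel's formula, we use \eqref{Decay} with exponent $\theta$ for the data and for $s\le t/2$, and with exponent $0$ for $s\ge t/2$. By \eqref{Fest},
\[
Z(t)\lesssim M(t)+\int_{t/2}^tBZ\dd s .
\]
Gronwall's inequality gives $Z(t)\lesssim\varepsilon e^{C\varepsilon\Lambda(t)}$. For small $\delta$, therefore, $\|\Upsilon(t)\|_{H^{\sigma_0}}\lesssim\varepsilon(1+t)^{-\theta/2}$. We use \eqref{Fest} again and split the time interval dyadically:
\[
\int_0^T\|F\|_{H^{\sigma_0}}\dd t\lesssim\varepsilon\sum_{j\ge0}2^{-j\theta/2}\int_0^{\min\{2^j,T\}}B\dd t\lesssim\varepsilon^2\sum_{j\ge0}2^{-j\theta/2}\Lambda(2^j)\lesssim\varepsilon^2 .
\]
For small $\delta$, this improves \eqref{Boot} by a factor of two. By continuity, \eqref{Boot} and \eqref{Top} hold on all of $[0,T^*)$, and so $T^*=\infty$. The bound in $\cH^{\sigma_0}$ follows from \eqref{Boot} and Proposition~\ref{Prop:Lin}(b).
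\end{proof}

\section{Blow-up and instability in the remaining cases}\label{Sec:Blow}
Let $e_1$ be the first coordinate vector and $D_\pm=\partial_t\pm\partial_1$. With a regular solution $\bar\psi$ we associate
\begin{equation}\label{Theta}
\begin{gathered}
V=\tfrac12(\gamma-1+\beta_0-\beta_1)=\tfrac12(\gamma-1)+k\bar\psi_t-\partial_1\bar\psi,\\
\Theta(t,x)=\int_0^tV\big(s,x-(t-s)e_1\big)\dd s ,
\end{gathered}
\end{equation}
so that $D_+\Theta=V$. Geometric optics~\cite{Lax} suggests that a short wave traveling on $\bar\psi$ in the direction $e_1$ is amplified by the factor $e^\Theta$. We first construct small solutions for which $\Theta$ is large, and then prove that this amplification causes blow-up.

\subsection{Amplifying backgrounds}
Fix $\chi_0\in C_c^\infty(\R^n)$ equal to $1$ on $|x|\le3$.

\begin{lemma}\label{Lem:Back}
Suppose that $\gamma>1$, or that $\gamma=1$, $n\le2$, and $k\ne-1$. For every large $T$ there is a regular solution $\bar\psi$ on $[0,T+1]\times\R^n$ with the following properties, where the constants do not depend on $T$.
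\begin{enumerate}
\item[(B1)] $|\partial_x^\mu\partial\bar\psi|+|\partial_x^\mu\partial\bar\psi_t|\le C_\mu$ for all $\mu$, and $|\partial_x^\mu\partial\bar\psi|\le C_\mu/T$ for $\mu\ne0$.
\item[(B2)] $\Theta(t,te_1)\ge\nu T^{-7/8}t-1$ for $0\le t\le T$.
\item[(B3)] The data of $\bar\psi$, multiplied by $\chi_0(x/T)$, tend to zero in $\cH^\sigma$ as $T\to\infty$.
\end{enumerate}
If $k>0$, then $\bar\psi(0)=0$.
\end{lemma}
\begin{proof}
If $\gamma>1$, take $\bar\psi=0$. Now let $\gamma=1$ and put $\varepsilon=T^{-7/8}$. If $n=1$, take $\bar\psi=\varepsilon t$ when $k>0$ and $\bar\psi=-\varepsilon x$ otherwise. These are exact solutions with $V=k\varepsilon$ and $V=\varepsilon$, respectively. The norm in (B3) is $O(\varepsilon T^{1/2})$.

Let $n=2$. Long waves travel with speed $\sqrt\kappa<1$. We use an oblique plane wave whose trace on the $x_1$-axis moves with speed $1$. It depends only on $t$ and
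\[
y=\sqrt\kappa\,x_1+\sqrt{1-\kappa}\,x_2 .
\]
Put $\lambda=T^{-2/3}$. Choose a real Schwartz function $\Phi$ on $\R$ with $\Phi(0)=1$ and $\operatorname{supp}\hat\Phi\subset[-1,1]$. We solve the one-dimensional equation with data $(0,\varepsilon\Phi(\lambda y),0)$. The norm in (B3) is then $O(\varepsilon(T/\lambda)^{1/2})=O(T^{-1/24})$.

We use a Cauchy--Kovalevskaya argument in the algebra norms
\[
\|u\|_t=\int_\R e^{d(t)r}|\hat u|\dd\xi,\qquad d(t)=\frac1\lambda\Big(2-\frac t{T+1}\Big).
\]
Set $\|f\|_{\mathcal X}=\int_0^{T+1}\|f(t)\|_t\dd t$, and note that
\[
\int_s^{T+1}\big(e^{-\nu(t-s)}+r\big)e^{d(t)r}\dd t\lesssim\lambda Te^{d(s)r}.
\]
By Proposition~\ref{Prop:Lin}(b) and \eqref{Ups}, the solution of $\mathcal L\psi=f$ with our data satisfies
\[
\sup_{t\le T+1}\|(\psi_y,v,v_y,w)\|_t+\frac1{\lambda T}\|(v_y,w)\|_{\mathcal X}\lesssim\varepsilon+\|f\|_{\mathcal X}.
\]
The same estimate without $\varepsilon$ holds for zero data. The image of $f$ under the map $f\mapsto2kvw+2\psi_yv_y$ thus has norm at most $C\lambda T(\varepsilon+\|f\|_{\mathcal X})^2$. On the ball $\|f\|_{\mathcal X}\le\varepsilon$, this map has Lipschitz constant at most $C\varepsilon\lambda T$. As $\varepsilon\lambda T=T^{-13/24}$, there is a fixed point, and $\|f\|_{\mathcal X}=o(\varepsilon)$.

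This gives a regular solution $\bar\psi$. Since $d\ge1/\lambda$, the $j$th derivatives in $y$ of $\partial\bar\psi$ and $\partial\bar\psi_t$ are $O(\varepsilon\lambda^j)$. This proves (B1).

It also follows that $\partial\bar\psi$ differs uniformly by $o(\varepsilon)$ from the derivative of the linear solution. For the latter, \eqref{p} gives
\[
\int_0^{T+1}\int_\R|\hat p|\dd\xi\dd t\lesssim\varepsilon(\lambda+\lambda^2T)=o(\varepsilon).
\]
We may therefore compare $\bar\psi$ with d'Alembert's solution of $u_{tt}=\kappa u_{yy}$. With $\Phi_\pm=\Phi(\lambda(y\pm\sqrt\kappa t))$,
\[
\bar\psi_t=\tfrac\varepsilon2(\Phi_++\Phi_-)+o(\varepsilon),\qquad\partial_1\bar\psi=\sqrt\kappa\,\bar\psi_y=\tfrac\varepsilon2(\Phi_+-\Phi_-)+o(\varepsilon).
\]
On the ray $x=te_1$ we have $y=\sqrt\kappa t$, so
\[
V(t,te_1)=\tfrac\varepsilon2\big(k+1+(k-1)\Phi(2\sqrt\kappa\lambda t)\big)+o(\varepsilon).
\]
The time integral of the term containing $\Phi$ is $O(\varepsilon/\lambda)=o(1)$. This proves (B2) if $k>-1$. If $k<-1$, replace $\Phi$ by $-\Phi$.
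\end{proof}

\subsection{Blow-up}
The next proof uses the test function method~\cite{MP} with an exponential weight, as in \cite{YZ}. The test function must solve the adjoint of the equation linearized at $\bar\psi$ with very high accuracy.

\begin{theorem}\label{Thm:Blow}
Let $k\ge0$ and $m>n/2+1$. Suppose that $b<\tau c^2$ and $n\ge1$, or that $b=\tau c^2$ and $n\le2$. For every $\delta>0$ there are $\psi_0,\psi_1,\psi_2\in C_c^\infty(\R^n)$ with $\|\Psi_0\|_{\cH^{m-1}}\le\delta$ for which the solution of \eqref{JMGT} has a finite lifespan $T^*$, so that \eqref{Criterion} holds. If $k>0$, one can take $\psi_0=0$.
\end{theorem}
\begin{proof}
Let $\bar\psi$ be given by Lemma~\ref{Lem:Back} and put $N=T^2$. Constants in this proof are independent of $T$. Fix a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$, supported in the ball $|x+e_1|\le1$. The function $\chi_T=N^{-m}\chi(N\cdot)$ is supported in the same ball, since the ball is convex and contains the origin.

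As data for $\psi$ we take those in (B3) plus $(0,0,\chi_T)$. They tend to zero in $\cH^{m-1}$. We assume that $T^*>T$ and derive a contradiction for large $T$.

\emph{Step 1: the equation for the perturbation.} Let
\[
\Omega=\{(t,x):0\le t\le T,\ |x+e_1|\le t+1\}.
\]
By Lemma~\ref{Lem:FS}, $\psi=\bar\psi$ at all points outside $\Omega$ with $|x|\le2T$ and $t\le T$. Define $\phi=\psi-\bar\psi$ for $|x|\le2T$ and $\phi=0$ otherwise. Then $\phi$ is supported in $\Omega$ and solves \eqref{Diff} on $[0,T]\times\R^n$ with data $(0,0,\chi_T)$.

Write $(h\star\varphi)(t)=\int_0^\infty h(s)\varphi(t+s)\dd s$ and
\[
\mathcal M\varphi=\Box\varphi+(\gamma-1)\varphi_t+\alpha'\star\varphi_t+\partial\cdot\big(\beta(\varphi+\rho'\star\varphi)\big).
\]
For every $\varphi\in C^2$ vanishing for $t\ge T$, integration by parts gives
\begin{equation}\label{Weak}
\iint Q(\phi)\,(\varphi+\rho'\star\varphi)+\iint\rho\chi_T\varphi=\iint\phi\,\mathcal M\varphi .
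\end{equation}
Only the values of $\beta$ for $t\le T$ enter here. We extend $\beta$ to all $t\ge0$ by cutting it off smoothly between $T$ and $T+1$, and define $V$ and $\Theta$ from this extension. By (B1), $\Theta_t$ and all $\partial_x^\mu\Theta$ with $\mu\ne0$ are bounded uniformly in $T$.

\emph{Step 2: an approximate solution of $\mathcal M\varphi=0$.} Put $W=e^{N(x_1-t)}$, $\Delta'=\Delta-\partial_1^2$, and $h_N(s)=e^{-Ns}h(s)$ for $h\in\{\alpha',\rho'\}$. A direct computation gives
\begin{equation}\label{Conj}
W^{-1}\mathcal M(Wa)=(D_--2N)(D_++V)a+\mathcal Ra,
\end{equation}
where
\begin{align*}
\mathcal Ra={}&-\Delta'a-D_-(Va)+(\gamma-1)a_t+(\alpha')_N\star(a_t-Na)\\
&+\partial\cdot\big(\beta(a+(\rho')_N\star a)\big)+N(\beta_1-\beta_0)\,(\rho')_N\star a .
\end{align*}
We use the norms
\[
[a]_l=\sup_{t\ge0,\ x\in\R^n}e^{\Theta-t/T}\sum_{|\mu|\le l}|\partial_x^\mu a| .
\]
The exponent $\Theta-t/T$ is uniformly Lipschitz in $(t,x)$, and $\alpha'$, $\rho'$ are bounded. For large $N$, therefore, $[h_N\star a]_l\lesssim N^{-1}[a]_l$, and
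\[
[\mathcal Ra]_l\le C_l\big([a]_{l+2}+[a_t]_l\big).
\]
In the same way, the operator $\mathcal If=\int_0^\infty e^{-2Ns}f(t+s,x-se_1)\dd s$ satisfies
\[
(2N-D_-)\mathcal If=f,\qquad[\mathcal If]_l\lesssim N^{-1}[f]_l .
\]
Finally, suppose that $(D_++V)a=f$ and $a(0)=0$. Integrating $D_+(e^\Theta a)=e^\Theta f$ along rays gives $[a]_l\le C_lT[f]_l$. The equation then gives $[a_t]_l\le C_lT[f]_{l+1}$.

Let $a_0=e^{-\Theta}$, so that $(D_++V)a_0=0$. Define recursively
\[
(D_++V)a_{j+1}=\mathcal I\mathcal Ra_j,\qquad a_{j+1}(0)=0 .
\]
Each $a_j$ is smooth in $x$ and $C^2$ in $t$, since $V$ and $\mathcal I\mathcal Ra_j$ are $C^1$ in $t$. As $T/N=1/T$, induction yields
\[
[a_j]_l+[\partial_ta_j]_l\le C_{j,l}T^{-j}.
\]
Fix an integer $J\ge m+n+2$ and let $a=a_0+\dots+a_J$. The sum in \eqref{Conj} telescopes to $\mathcal M(Wa)=W\mathcal Ra_J$. For large $T$, $0\le t\le T$, and $s\ge0$, we conclude that
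\begin{equation}\label{aprop}
\begin{gathered}
\tfrac12e^{-\Theta}\le a\le2e^{-\Theta},\qquad|\mathcal M(Wa)|\lesssim T^{-J}Wa,\\
(|a|+|\partial a|)(t+s,x)\lesssim e^{Cs}a(t,x).
\end{gathered}
\end{equation}

\emph{Step 3: the test function.} Choose a nonincreasing $C^2$ function $\vartheta(t)$ that equals $1$ for $t\le T-1$, is positive for $t<T$, vanishes for $t\ge T$, and satisfies $|\vartheta'|+|\vartheta''|\lesssim\vartheta^{1/2}$. For instance, it may equal $(T-t)_+^4$ near $T$. Set $\varphi=\vartheta Wa$. By \eqref{aprop}, $0\le\varphi(t+s,x)\lesssim e^{-Ns/2}\varphi(t,x)$. For large $T$, we thus have
\begin{equation}\label{phiprop}
|\rho'\star\varphi|\le\tfrac12\varphi,\qquad\partial_1\varphi\ge(N-C)\varphi\ge2\varphi .
\end{equation}

For $t\le T-2$, the difference $\mathcal M\varphi-\mathcal M(Wa)$ consists of memory integrals over $s\ge1$. It is therefore $O(Ne^{-N/2}Wa)$. For $T-2\le t<T$, we use instead that $|\Box(Wa)|+|\partial(Wa)|\lesssim NWa$, which follows from \eqref{aprop} and the definition of $\mathcal M$. As $\vartheta$ is nonincreasing, it gives $|\mathcal M\varphi|\lesssim N\vartheta^{1/2}Wa$. Altogether,
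\begin{equation}\label{Mphi}
\frac{|\mathcal M\varphi|^2}\varphi\lesssim\big(T^{-2J}+N^2\mathbf 1_{\{t\ge T-2\}}\big)We^{-\Theta},\qquad0\le t<T .
\end{equation}

\emph{Step 4: the contradiction.} By \eqref{phiprop},
\[
2\int\phi^2\varphi\dd x\le\int\phi^2\partial_1\varphi\dd x=-2\int\phi\,\partial_1\phi\,\varphi\dd x .
\]
Since $k\ge0$, this implies $\int\phi^2\varphi\le\int|\partial_1\phi|^2\varphi\le\int Q(\phi)\varphi$. Moreover, $\rho\varphi\gtrsim1$ when $t\le1/N$ and $|x|\le2/N$, so $\iint\rho\chi_T\varphi\gtrsim N^{-m-n-1}$. Now \eqref{Weak}, \eqref{phiprop}, and Young's inequality give
\[
N^{-m-n-1}\lesssim\iint_\Omega\frac{|\mathcal M\varphi|^2}\varphi .
\]
In $\Omega$ we have $|x-te_1|^2\le2(t+1)(t-x_1)\le N(t-x_1)$, and hence $W\le e^{-|x-te_1|^2}$. Since $\nabla\Theta$ is bounded, the integral of $We^{-\Theta}$ over the section of $\Omega$ at time $t$ is at most $Ce^{-\Theta(t,te_1)}$. By \eqref{Mphi} and (B2),
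\[
T^{-2(m+n+1)}\lesssim T^{1-2J}+T^4e^{-\nu T^{1/8}} .
\]
This is false for large $T$, because $J\ge m+n+2$.
\end{proof}

\subsection{Failure of the uniform bound}
Consider the following property, which holds in the setting of \cite{NS}:
\begin{enumerate}
\item[(U)] There are $\delta,C_*>0$ such that every solution with $\|\Psi_0\|_{\cH^{m-1}}\le\delta$ is global and satisfies $\sup_{t\ge0}\|\Psi(t)\|_{\cH^{m-1}}\le C_*$.
\end{enumerate}

\begin{lemma}\label{Lem:Amp}
Assume \textup{(U)}. Let $\bar\psi$ be a solution whose data lie in every $\cH^{\sigma'}$ and have norm at most $\delta/2$ in $\cH^{m-1}$. Then $e^{\Theta(T,Te_1)}\le8C_*/\delta$ for all $T>0$.
\end{lemma}
\begin{proof}
Fix $T$ and $K<\Theta(T,Te_1)$. Choose a real $\chi\in C_c^\infty$ with $\|\chi\|_{L^2}=1$ such that $\Theta(T,x+Te_1)\ge K$ on its support. We let $N\to\infty$; constants may depend on everything except $N$. We will use that $N^{-j}\|e^{iNx_1}f\|_{H^j}\to\|f\|_{L^2}$ for $f\in C_c^\infty$ and $j\in\R$.

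Let $\psi=\bar\psi+\phi$ be the solution for which
\[
\phi_0=\phi_2=0,\qquad\phi_1=\tfrac\delta2N^{-m}\chi\cos(Nx_1).
\]
For large $N$, (U) applies to $\psi$. Thus $S$ is linear in $\partial\phi$, with coefficients bounded in $H^\sigma$. Since $\sigma>n/2\ge1/2$, these coefficients act boundedly on $L^2$ and on $H^{-1/2}$. The energy estimate for \eqref{Diff} in these two spaces and Gronwall's inequality give, on $[0,T]$,
\[
\|\partial\phi\|_{L^2}+\|\Box\phi\|_{L^2}\lesssim N^{-m},\qquad\|\phi\|_{L^2}\lesssim\sup_{[0,T]}\|\partial\phi\|_{H^{-1/2}}\lesssim N^{-m-1/2}.
\]
Write \eqref{Diff} as
\[
\Box\phi-(\gamma-1)\phi_t-\beta\cdot\partial\phi=Q(\phi)+H,\qquad H=\alpha'*\phi_t+\rho'*S-\rho S(0)-\alpha\phi_1 .
\]
Here $\|Q(\phi)\|_{L^1}\lesssim N^{-2m}$, and $\|H\|_{L^2}+\|H_t\|_{L^2}\lesssim N^{-m}$ by \eqref{rho}.

We test this equation with $\varphi=e^{iN(x_1-t)}e^{-\Theta}\chi(x-te_1)$. The amplitude is annihilated by $D_++V$, so $\Box\varphi+(\gamma-1)\varphi_t+\partial\cdot(\beta\varphi)=O(1)$. An integration by parts in time shows that $\iint H\varphi=O(N^{-m-1})$. Consequently,
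\[
\int(\phi_t\varphi-\phi\varphi_t)\dd x\Big|_{t=T}=\int\phi_1\varphi(0)\dd x+o(N^{-m})=\big(\tfrac\delta4+o(1)\big)N^{-m}.
\]
Since $\varphi_t=iN^{-1}\Delta\varphi+O(1)$, the bounds for $\phi$ and $\Box\phi$ give
\[
\int\phi\varphi_t\dd x=\frac iN\int\phi_{tt}\varphi\dd x+o(N^{-m}).
\]
The integrals of the fixed smooth functions $\bar\psi_t(T)$ and $\bar\psi_{tt}(T)$ against $\varphi(T)$ decay faster than any power of $N$. Hence, at $t=T$,
\[
\big(\tfrac\delta4+o(1)\big)N^{-m}\le\|\psi_t\|_{H^m}\|\varphi\|_{H^{-m}}+\tfrac1N\|\psi_{tt}\|_{H^{m-1}}\|\varphi\|_{H^{1-m}}\le2C_*\big(e^{-K}+o(1)\big)N^{-m}.
\]
Thus $e^K\le8C_*/\delta$, and the claim follows.
\end{proof}

\begin{theorem}\label{Thm:Unstable}
Let $m>n/2+1$. Property \textup{(U)} fails for \eqref{JMGT} if $b<\tau c^2$. It also fails if $b=\tau c^2$, $n\le3$, and $k\ne-1/c^2$.
\end{theorem}
\begin{proof}
Assume (U). In the cases covered by Lemma~\ref{Lem:Back}, consider the solution with the data in (B3). By Lemma~\ref{Lem:FS}, it coincides with $\bar\psi$ near the ray $x=te_1$, $0\le t\le T$. For large $T$, (B2) contradicts Lemma~\ref{Lem:Amp}.

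It remains to treat $\gamma=1$, $n=3$, and $k\ne-1$. We decrease $\delta$ so that Theorem~\ref{Thm:Crit} applies. Consider data $(0,\psi_1,0)$, where $\psi_1$ is real,
\[
\hat\psi_1\in C_c^\infty(\{0<r<1\}),\qquad\|\psi_1\|_{H^m}\le\delta/2 .
\]
Let $\bar\psi$ be the solution, and let $u$ solve $\mathcal Lu=0$ with the same data.

We first compare $\bar\psi$ with $u$. Estimates \eqref{Ups} and \eqref{Boot}, applied to $\bar\psi$, give
\[
\|\Upsilon\|_{L^2(0,\infty;L^2)}\lesssim\|\Psi_0\|_{\cH^1}+\|F\|_{L^1(0,\infty;H^1)}\lesssim\delta .
\]
Also $\|F\|_{L^{3/2}}\lesssim\|\partial\bar\psi\|_{L^6}\|\Upsilon\|_{L^2}\lesssim\|\Upsilon\|_{L^2}^2$. By \eqref{Disp2}, \eqref{Boot}, and Duhamel's principle, $\int_0^\infty\|\partial(\bar\psi-u)\|_{L^\infty}\dd t\lesssim\delta$. Lemma~\ref{Lem:Amp} now shows that the linear functional
\[
\mathcal J(\psi_1)=\int_0^\infty(ku_t-\partial_1u)(t,te_1)\dd t
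\]
is bounded above on our set of data. The integral converges because $\hat u$ decays exponentially, uniformly on its support. By linearity, $|\mathcal J(\psi_1)|\lesssim\|\psi_1\|_{L^2}$ whenever $\hat\psi_1\in C_c^\infty(\{0<r<1\})$.

On the other hand, $\int_0^\infty(D_+u)(t,te_1)\dd t=0$, so $\mathcal J=(k+1)\int_0^\infty u_t(t,te_1)\dd t$. Let $\tilde g$ be the Laplace transform of $g$. Taking the Laplace transform of the equation for $\hat u$ gives
\[
\mathcal J(\psi_1)=\frac{k+1}{(2\pi)^{3/2}}\int\mathfrak m\,\hat\psi_1\dd\xi,\qquad
\mathfrak m(\xi)=\frac{z}{z^2+r^2\big(1-\tilde g(z)/(1+z)\big)}\bigg|_{z=-i\xi_1}.
\]
Hence $\mathfrak m\in L^2(\{r<1\})$. But its denominator equals $\kappa r^2-\xi_1^2+O(r^3)$. For small $r$, therefore, $|\mathfrak m|\gtrsim r^{-2}$ on the set $|\xi_1/r-\sqrt\kappa|\le r$. Since $0<\kappa<1$, this set meets the sphere of radius $r$ in an area comparable to $r^3$. For some $r_0>0$, we obtain
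\[
\int_{r<1}|\mathfrak m|^2\dd\xi\gtrsim\int_0^{r_0}\frac{\mathrm dr}r=\infty ,
\]
a contradiction.
\end{proof}

Theorems~\ref{Thm:Sub}, \ref{Thm:Crit}, \ref{Thm:Blow}, and~\ref{Thm:Unstable} combine into the following characterization.

\begin{theorem}
Assume \textup{(G1)--(G4)}, and let $k\ge0$, $n\ge1$, and $m>n/2+1$. Equation \eqref{JMGT} has a global solution for all sufficiently small data in $\cH^{m-1}$ if and only if
\[
b>\tau c^2,\qquad\text{or}\qquad b=\tau c^2\ \text{ and }\ n\ge3 .
\]
Property \textup{(U)} holds if and only if $b>\tau c^2$, or $b=\tau c^2$ and $n\ge4$.
\end{theorem}

\end{document}
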